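\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[colorlinks]{hyperref}
\usepackage{parskip,fullpage,times}
\bibpunct{(}{)}{;}{a}{,}{,}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}[1]{\mathbb P\left(#1\right)}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\onenorm}[1]{\lVert #1\rVert_1}
\newcommand{\twonorm}[1]{\lVert #1\rVert_2}
\newcommand{\snorm}[1]{\lVert #1\rVert_\Sigma}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of the Restricted Eigenvalue Condition\\
for Subgaussian Random Matrices}
\author{Claude}
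\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
What does it take to show that a correlated subgaussian design inherits the
Restricted Eigenvalue (RE) condition from its covariance matrix? We prove the
two-sided theorem of Zhou (2009) from the definitions in about a page, with
explicit constants. A vector in the RE cone is the mean of a random point of a
finite grid. Evaluating a bilinear form at two independent copies of that point
gives the quadratic form exactly, on average. A scalar tail bound and one union
bound over the grid therefore suffice. The proof uses no chaining, no Gaussian
process, no $\ve$-net, and no restricted isometry theorem. The largest sparse
eigenvalue of the covariance also drops out of the sample size.
\end{abstract}

\section{Introduction}

High dimensional regression asks us to estimate a sparse vector
$\beta\in\R^p$ from $n\ll p$ observations
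\begin{equation}
Y = X\beta+\epsilon,
\end{equation}
with a known $n\times p$ design $X$ and unknown noise $\epsilon$.
\citet{BRT09} showed that the Lasso and the Dantzig selector succeed at this
task when $X$ satisfies the restricted eigenvalue (RE) condition. This is a
lower bound on $\twonorm{X\delta}$ over the cone of vectors $\delta$ that carry
a fixed fraction of their $\ell_1$ norm on $s$ coordinates.

\citet[Theorem~1.6]{Zhou09} proved that a subgaussian design
$X=\Psi\Sigma^{1/2}$ inherits this condition from $\Sigma$. More precisely,
$\twonorm{X\delta}/\sqrt n$ is within a factor $1\pm\theta$ of
$\twonorm{\Sigma^{1/2}\delta}$ on the whole cone once $n$ is of order
$\theta^{-2}s\log(ep/s)$. That proof bounds a Gaussian width by a block
decomposition and a covering argument. It then applies a theorem of
\citet{MPT07}, which rests on generic chaining and Talagrand's majorizing
measure theorem. \citet{LMPV17} gave a shorter proof of the former theorem, which
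still relies on Talagrand's. For Gaussian rows one can use Gordon's comparison
inequality instead \citep{RWY10}.

A second approach first controls $X$ on all sparse vectors and then passes to
the cone by Maurey's empirical method \citep{Pis81}. \citet{RZ13} did this with
a sparsity level of order $s/\theta^2$. Their sample size is free of the largest
sparse eigenvalue of $\Sigma$, but it grows like $\theta^{-4}$, and they assume
the RE condition on a wider cone. \citet[Lemma~5.1]{Oli13} found a much shorter
passage to the cone, his transfer principle, and used it for lower bounds; see
also \citet{GM14} and \citet{LM17}. Combined with the usual net argument on
sparse subspaces, it gives the simplest route to Zhou's theorem that we can
assemble from the literature. We describe that route in
Section~\ref{sec:compare}.

The purpose of this paper is to show that the stage of controlling all sparse
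vectors can be omitted. Maurey's sampling writes a vector $\delta$ as the mean
of a random vector $Z$ that lies, up to scale, in a fixed finite set. If $Z'$ is
an independent copy of $Z$, then every matrix $\Delta$ satisfies
\begin{equation}
\label{eq:identity}
\delta^T\Delta\delta=\E\, Z^T\Delta Z'.
\end{equation}
So it is enough to bound finitely many numbers $u^T\Delta v$ for
$\Delta=X^TX/n-\Sigma$, and each of them is a sum of independent scalars.
Since \eqref{eq:identity} is exact, no approximation error has to be estimated.

The ingredients are known. The sampling is Maurey's, and its use for the RE
condition comes from \citet{RZ13} and \citet{Oli13}. Union bounds over Maurey's
averages, which there serve as approximations, are standard for subsampled
Fourier matrices; see \citet{HR15}. The fact that bounds on inner products pass
to convex hulls is used in metric embedding; see \citet{MMMR18} and
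\citet[Section~3.1]{IR22}. Our contribution is the observation that, put
together in this way, they prove the whole theorem.

\subsection{The random design and the restricted eigenvalue assumption}

\begin{definition}
\label{def:psi2}
A random vector $Y\in\R^p$ is isotropic if $\E\, YY^T=I$. It is $\psi_2$ with
constant $\alpha$ if $\E\exp(\ip{Y,y}^2/\alpha^2)\le2$ for every unit vector $y$.
\end{definition}

The second property says that
$\lVert\ip{Y,y}\rVert_{\psi_2}\le\alpha\twonorm{y}$ for all $y$. The two
properties together force $\alpha\ge1$, because $e^t\ge 1+t$.

Throughout, $\Psi$ is an $n\times p$ matrix whose rows $\Psi_1,\dots,\Psi_n$ are
independent, isotropic and $\psi_2$ with constant $\alpha$. As in
\citet{Zhou09}, $\Sigma$ is a positive semidefinite $p\times p$ matrix and
\begin{equation}
\label{eq:design}
X:=\Psi\Sigma^{1/2},\qquad \Sigma_{jj}=1\quad\text{for } j=1,\dots,p.
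\end{equation}
We write $\snorm{u}:=\twonorm{\Sigma^{1/2}u}$, so that the standard basis
vectors satisfy $\snorm{e_j}=1$. The restriction of $\delta$ to an index set $J$
is denoted by $\delta_J$.

\begin{assumption}[$RE(s,k_0,\Sigma)$]
\label{ass:RE}
For an integer $1\le s\le p$ and a number $k_0>0$, there is a finite $K$ such that
\begin{equation}
\label{eq:RE}
\twonorm{\delta_J}\le K\snorm{\delta}
\qquad\text{whenever } |J|\le s \text{ and }
\onenorm{\delta_{J^c}}\le k_0\onenorm{\delta_J}.
\end{equation}
We let $K=K(s,k_0,\Sigma)$ be the least such constant.
\end{assumption}

Taking $\delta=e_1$ and $J=\{1\}$ shows that $K\ge1$.

\subsection{The main theorem}

For $\delta\in\R^p$, let $T_0$ index its $s$ largest coordinates in absolute
value. The normalized cone is
\[
E_s:=\left\{\delta\in\R^p:\ \snorm{\delta}=1,\ \
\onenorm{\delta_{T_0^c}}\le k_0\onenorm{\delta_{T_0}}\right\}.
\]

\begin{theorem}
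\label{thm:main}
Let $X$ be as in \eqref{eq:design}, let $\Sigma$ satisfy
Assumption~\ref{ass:RE}, and let $0<\theta<1$. Suppose that
\begin{equation}
\label{eq:n}
n\ \ge\ \frac{64\,\alpha^4}{\theta^2}\,(2+k_0)^2K^2\,s\log(3ep/s).
\end{equation}
Then, with probability at least $1-2\exp(-\theta^2n/(32\alpha^4))$,
\begin{align}
\label{eq:cone}
1-\theta&\le \twonorm{\Psi\Sigma^{1/2}\delta}/\sqrt n\le1+\theta
&&\text{for all }\delta\in E_s,\text{ and}\\
\label{eq:columns}
1-\theta&\le \twonorm{\Psi\rho_j}/\sqrt n\le1+\theta
&&\text{for all columns }\rho_j\text{ of }\Sigma^{1/2}.
\end{align}
\end{theorem}

\begin{remark}
Theorem~1.6 of \citet{Zhou09} asserts \eqref{eq:cone} and \eqref{eq:columns}
with probability at least $1-2\exp(-\bar c\,\theta^2n/\alpha^4)$, for
identically distributed rows, $n\le p$, $s\le p/2$ and
\[
n>\frac{c'\alpha^4}{\theta^2}\max\left(\bar C^2s\log(5ep/s),\,9\log p\right),
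\qquad \bar C=3(2+k_0)K\sqrt{\rho_{\max}(s)}.
\]
Here $c'$ and $\bar c$ are unspecified absolute constants, and $\rho_{\max}(s)$
is the maximum of $\snorm{t}^2$ over Euclidean unit vectors $t$ with at most $s$
nonzero entries. Since $\rho_{\max}(s)\ge\Sigma_{11}=1$, Theorem~\ref{thm:main}
contains that statement, with $c'=8$ and $\bar c=1/32$.
\end{remark}

The RE condition for $X$ is an immediate consequence. Let $\delta\ne0$ and $J$
be as in \eqref{eq:RE}. Then $\delta_J\ne0$, so $\snorm{\delta}>0$. Since
$\onenorm{\delta_{T_0}}\ge\onenorm{\delta_J}$, the vector
$\delta/\snorm{\delta}$ lies in $E_s$, and \eqref{eq:cone} gives
\begin{equation}
\label{eq:REX}
\frac{\twonorm{X\delta}}{\sqrt n}\ \ge\ (1-\theta)\snorm{\delta}
\ \ge\ \frac{1-\theta}{K}\,\twonorm{\delta_J}.
\end{equation}
The error bounds for the Lasso and the Dantzig selector in
\citet[Theorems~3.1 and~3.2]{Zhou09} use the design only through
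\eqref{eq:columns} and \eqref{eq:REX}, so they also hold under \eqref{eq:n}.

\section{Proof of the main theorem}

Section~\ref{sec:lemmas} defines the grid and states two standard lemmas, and
Section~\ref{sec:proof} deduces the theorem. Both lemmas are proved from the
definitions in Appendix~\ref{sec:appendix}. We write
\[
\Delta:=\frac1nX^TX-\Sigma
=\Sigma^{1/2}\Big(\frac1n\Psi^T\Psi-I\Big)\Sigma^{1/2}.
\]

\subsection{The grid and two lemmas}
\label{sec:lemmas}

\begin{definition}
For an integer $k\ge1$, let $\Pi_k$ be the set of averages of $k$ vectors
chosen, with repetition allowed, from $\{\pm e_1,\dots,\pm e_p\}$.
\end{definition}

Counting multisets, and using $\binom mk\le(em/k)^k$, we get
\begin{equation}
\label{eq:count}
|\Pi_k|\le\binom{2p+k-1}{k}\le\big(e(1+2p/k)\big)^k.
\end{equation}

\begin{lemma}[Maurey's sampling]
\label{lem:sample}
For every $\delta\ne0$ there is a random vector $Z$ with values in
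$\onenorm{\delta}\,\Pi_k$ such that $\E Z=\delta$ and
$\E\snorm{Z}^2\le\snorm{\delta}^2+\onenorm{\delta}^2/k$.
\end{lemma}

\begin{lemma}[Bernstein's inequality for one pair]
\label{lem:pair}
For fixed $u,v\in\R^p$ and $0<\ve\le1$,
\[
\prob{\abs{u^T\Delta v}>\ve\snorm{u}\snorm{v}}
\le2\exp\left(-\frac{\ve^2n}{4\alpha^4}\right).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $k:=\lceil(1+k_0)^2K^2s\rceil$. By Cauchy--Schwarz and \eqref{eq:RE}, every
$\delta\in E_s$ satisfies
\begin{equation}
\label{eq:l1}
\onenorm{\delta}\le(1+k_0)\onenorm{\delta_{T_0}}
\le(1+k_0)\sqrt s\,\twonorm{\delta_{T_0}}\le(1+k_0)\sqrt s\,K\le\sqrt k .
\end{equation}
Since $K\ge1$, we have $s\le k\le(2+k_0)^2K^2s$. Hence \eqref{eq:count} and
\eqref{eq:n} give
\[
\log|\Pi_k|\le k\log(3ep/s)\le\frac{\theta^2n}{64\alpha^4}.
\]
By Lemma~\ref{lem:pair} with $\ve=\theta/2$ and a union bound, the event
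\begin{equation}
\label{eq:event}
\abs{u^T\Delta v}\le\frac\theta2\,\snorm{u}\snorm{v}
\qquad\text{for all }u,v\in\Pi_k
\end{equation}
fails with probability at most
$2|\Pi_k|^2e^{-\theta^2n/(16\alpha^4)}\le2e^{-\theta^2n/(32\alpha^4)}$.

Fix a matrix $\Psi$ for which \eqref{eq:event} holds. By homogeneity, the same
inequality holds on every dilate of $\Pi_k$. Given $\delta\in E_s$, let $Z$ and
$Z'$ be independent copies of the vector in Lemma~\ref{lem:sample}. Taking
expectations over $Z$ and $Z'$ only, and using \eqref{eq:l1} in the last step,
we obtain
\begin{equation}
\label{eq:key}
\abs{\delta^T\Delta\delta}
=\abs{\E\, Z^T\Delta Z'}
\le\frac\theta2\big(\E\snorm{Z}\big)^2
\le\frac\theta2\left(\snorm{\delta}^2+\frac{\onenorm{\delta}^2}{k}\right)
\le\theta .
\end{equation}
The left side equals $|t^2-1|$ for $t=\twonorm{X\delta}/\sqrt n\ge0$, and
$|t-1|\le|t^2-1|$. This proves \eqref{eq:cone}. Each $e_j$ belongs to $E_s$, so
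\eqref{eq:columns} is the case $\delta=e_j$. \qed

\begin{remark}
The vector $Z$ need not be close to $\delta$. We used only that it has the right
mean and a bounded second moment. For this reason $k$ does not depend on
$\theta$, and the sample size scales as $\theta^{-2}$.
\end{remark}

\section{Comparison with the transfer principle}
\label{sec:compare}

This section is not used in the proof. In the form given by
\citet[Theorem~5.1]{GM14}, Oliveira's principle reads as follows. Let
$2\le d\le p$, and let $A$ be a symmetric matrix with $u^TAu\ge0$ for all $u$
with at most $d$ nonzero entries. Then
\[
\delta^TA\delta\ge-\frac{\onenorm{\delta}^2}{d-1}\,\max_jA_{jj}
\qquad\text{for all }\delta\in\R^p.
\]
Suppose one already knows that
\begin{equation}
\label{eq:sparse}
\abs{u^T\Delta u}\le\ve\snorm{u}^2
\qquad\text{for all $u$ with at most $d$ nonzero entries.}
\end{equation}
The principle then applies to the two matrices $A=\ve\Sigma\pm\Delta$, whose
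diagonal entries are at most $2\ve$. It yields
$\abs{\delta^T\Delta\delta}\le\ve\big(\snorm{\delta}^2+2\onenorm{\delta}^2/(d-1)\big)$,
which can take the place of \eqref{eq:key}.

However, \eqref{eq:sparse} is itself a restricted isometry theorem, uniform over
$\binom pd$ subspaces. Its standard proof \citep{BDDW08} has four steps: a
scalar tail bound, a volume estimate for a net in each subspace, a union bound
over subspaces and net points, and an approximation argument leading from each
net to its sphere. Maurey's sampling then discretizes the problem a second time.

The proof in Section~\ref{sec:proof} discretizes once. It keeps the tail bound,
the union bound and the sampling, and it counts multisets instead of supports.
The volume estimate and the approximation argument disappear, because the union
bound is taken directly over the points that the sampling can produce. The
diagonal correction also disappears, because the two independent copies make
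\eqref{eq:identity} exact. The restricted isometry property of subgaussian
matrices is now a corollary: for $\Sigma=I$ we have $K=1$, and \eqref{eq:key}
applies to every unit vector with at most $s$ nonzero entries.

\appendix

\section{Proofs of the two lemmas}
\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:sample}}

Let $\xi$ equal $\onenorm{\delta}\operatorname{sgn}(\delta_j)e_j$ with
probability $|\delta_j|/\onenorm{\delta}$. Then $\E\xi=\delta$, and
$\snorm{\xi}=\onenorm{\delta}$ because $\Sigma_{jj}=1$. Let $Z$ be the average
of independent copies $\xi_1,\dots,\xi_k$ of $\xi$. It lies in
$\onenorm{\delta}\,\Pi_k$, it has mean $\delta$, and
\[
\E\snorm{Z}^2=\frac1{k^2}\sum_{a,b=1}^k\E\,\xi_a^T\Sigma\,\xi_b
=\frac{k-1}{k}\snorm{\delta}^2+\frac1k\onenorm{\delta}^2 .
\]
This gives the stated bound. \qed

\subsection{Proof of Lemma~\ref{lem:pair}}

Put $x=\Sigma^{1/2}u$ and $y=\Sigma^{1/2}v$. If either vanishes, then
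$u^T\Delta v=0$, so we may assume by homogeneity that both are unit vectors.
Let $W_i:=\ip{\Psi_i,x}\ip{\Psi_i,y}/\alpha^2$. By isotropy,
\[
u^T\Delta v=\frac{\alpha^2}{n}\sum_{i=1}^n(W_i-\E W_i).
\]
Since $e^{|ab|}\le e^{(a^2+b^2)/2}\le(e^{a^2}+e^{b^2})/2$,
Definition~\ref{def:psi2} gives $\E e^{|W_i|}\le2$. For $|\lambda|\le1$, the
exponential series shows that
$e^{\lambda w}\le1+\lambda w+\lambda^2(e^{|w|}-1)$. Therefore
\[
\E e^{\lambda W_i}\le1+\lambda\E W_i+\lambda^2\le e^{\lambda\E W_i+\lambda^2}.
\]
Take $\lambda=\ve/(2\alpha^2)$, which is at most $1$ since $\alpha\ge1$. By
independence and Markov's inequality, for either sign,
\[
\prob{\pm\sum_{i=1}^n(W_i-\E W_i)>\frac{n\ve}{\alpha^2}}
\le\exp\left(n\lambda^2-\frac{\lambda n\ve}{\alpha^2}\right)
=\exp\left(-\frac{\ve^2n}{4\alpha^4}\right).
\]
Adding the two bounds proves the lemma. \qed

\end{document}
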